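\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\!\upharpoonright\!}
\newcommand{\TA}{\mathtt{TA}}
\newcommand{\ml}{Martin-L\"of }

\title{How random is the probability of a true sentence?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega_U[X]$ be the probability that a universal prefix-free machine $U$ halts with output in the set $X$. Barmpalias, Cenzer and Porter asked whether this number is random relative to the halting problem when $X$ is the set of true $\Sigma_n$ sentences and $n$ is large. They also asked how random it is when $X$ is true arithmetic. We answer both questions by determining exactly which reals occur.

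If $X$ is $\Sigma^0_n$-complete and $n\geq 2$, the probabilities are the $\mathbf{0}^{(n-1)}$-left-c.e.\ reals whose initial segment complexity relative to $\mathbf{0}^{(n-1)}$ lies between two explicit bounds. These reals are within a logarithmic term of being $n$-random. Yet none of them is even weakly 2-random, and none computes the halting problem. The lower bound holds for every $\Sigma^0_n$ property of oracle computations with a complete index set. For true arithmetic, the probability can be any arithmetical real in $(0,1)$, and it can also be $n$-random for all $n$. Finally, every nonempty Boolean combination of c.e.\ sets has a random left-c.e.\ probability, and this fails at level $\omega$ of the Ershov hierarchy.
\end{abstract}

\section{Introduction}

Run a universal prefix-free machine $U$ on random bits, and read its output, if there is one, as a sentence of arithmetic. The probability of obtaining a true sentence is a definite real number, and we may ask how random it is. More generally, for a set $X\subseteq\Nat$ consider the \emph{restricted halting probability}
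\[
\Omega_U[X]=\sum_{U(\sigma)\downarrow\,\in X}2^{-|\sigma|}.
\]
We determine the possible values of this number for the complete sets at each level of the arithmetical hierarchy, for the finite difference hierarchies between these levels, and for true arithmetic.

\subsection{Previous work and outline of the results}

Chaitin \cite{Chaitin} showed that the halting probability $\Omega_U=\Omega_U[\Nat]$ is \ml random (1-random). By work of Solovay, of Calude, Hertling, Khoussainov and Wang \cite{CHKW}, and of Ku\v{c}era and Slaman \cite{KS}, the numbers $\Omega_U$ are precisely the 1-random left-c.e.\ reals in $(0,1)$. Barmpalias, Cenzer and Porter \cite{BCP1} found characterizations of the same kind at higher levels. For instance, the probabilities that a universal oracle machine computes a function with cofinite domain are the 3-random $\mathbf{0}^{(2)}$-left-c.e.\ reals in $(0,1)$. Such results, and those of Becher and Grigorieff \cite{BG}, suggest that a $\Sigma^0_n$-complete behaviour should have an $n$-random probability. Barmpalias \cite[Section 6.2]{Survey} asks whether there is a general theorem behind them.

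An early precise form of this expectation is Grigorieff's conjecture. It says that $\Omega_U[X]$ is 1-random for every nonempty $X$, and $n$-random when $X$ is $\Sigma^0_n$-hard. The first part holds for c.e.\ sets, as Chaitin observed. It also holds for $\Pi^0_1$ sets, by a theorem of Barmpalias and Lewis-Pye \cite{BLP} that solved a problem listed in \cite{MN}. Becher, Figueira, Grigorieff and Miller \cite{BFGM} refuted the first part with a $\Delta^0_2$ set. They also showed that for $\Sigma^0_n$-complete $X$ with $n\geq2$, the number $\Omega_U[X]$ is 1-random but not $n$-random. This leaves a wide gap when $n$ is large, and the following questions were left open in \cite[Section 2.2]{BCP2}.
\begin{enumerate}[(Q1)]
\item For sufficiently large $n$, is the probability of a true $n$-quantifier sentence random relative to $\emptyset'$, or to $\emptyset''$?
\item Is the probability of a true sentence of arithmetic random, and if so, to what degree?
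\end{enumerate}
Our results are as follows.
\begin{enumerate}[(1)]
\item We characterize the numbers $\Omega_U[X]$ for $\Sigma^0_n$-complete $X$. The answer to (Q1) is negative for every $n$ and every machine.
\item We show that every $\Sigma^0_n$ property with a complete index set has a probability that is $n$-random up to a logarithmic term.
\item We characterize the numbers $\Omega_U[X]$ for Boolean combinations and for true arithmetic. This answers (Q2) and extends the theorem of \cite{BLP}.
\item We show that above the first level, the probability of a complete set never computes the halting problem, and its Turing degree depends on the machine.
\end{enumerate}

\subsection{Machines and complexity}

Write $\ast$ for concatenation, $K$ for prefix-free complexity, and $C^B(\sigma\mid j)$ for plain conditional complexity relative to the oracle $B$. Reals in $(0,1)$ are identified with their binary expansions. A real is $n$-random if it is \ml random relative to $\emptyset^{(n-1)}$. It is weakly 2-random if it lies in no null $\Pi^0_2$ class; every 2-random real has this property. Hardness and completeness refer to many-one reducibility.

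\begin{defi}[Universal and optimal machines]
Let $(M_e)$ be an effective list of the prefix-free machines. A prefix-free machine $U$ is \emph{universal} if there are strings $\sigma_e$, computable from $e$, with $U(\sigma_e\ast\rho)\simeq M_e(\rho)$ for all $e,\rho$. It is \emph{optimal} if its complexity function is $K+O(1)$.
\end{defi}

Universal machines are optimal. An oracle machine $U$ computes a partial function $U(Z)$ from each oracle $Z$. As in \cite{BCP1}, it is universal if $U(\sigma_e\ast Z)=M_e(Z)$ for all $e,Z$, where now $(M_e)$ lists the oracle machines.

Our bounds involve the universal semimeasure and its tail:
\[
m(j)=2^{-K(j)},\qquad \tau(j)=\sum_{i\geq j}m(i).
\]
The function $\tau$ tends to $0$, but more slowly than any positive computable function that tends to $0$. By a theorem of G\'acs \cite{Gacs}, a real $\alpha$ is 1-random if and only if
\begin{equation}\label{eq:gacs}
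C(\alpha\restr j\mid j)\geq j-K(j)-O(1).
\end{equation}
Relativizing both $C$ and $K$ to $\emptyset^{(n-1)}$ gives $n$-randomness. The notion that arises here relativizes only $C$.

\subsection{Characterizations of restricted halting probabilities}

\begin{thm}[Complete sets]\label{thm:char}
Let $n\geq 2$ and let $X$ be $\Sigma^0_n$-complete. The following are equivalent for a real $\alpha\in(0,1)$:
\begin{enumerate}[(a)]
\item $\alpha=\Omega_U[X]$ for some universal machine $U$;
\item $\alpha=\Omega_U[X]$ for some optimal machine $U$;
\item $\alpha$ is $\mathbf{0}^{(n-1)}$-left-c.e.\ and
\begin{equation}\label{eq:sandwich}
j-K(j)-O(1)\ \leq\ C^{\emptyset^{(n-1)}}(\alpha\restr j\mid j)\ \leq\ j+\log\tau(j)+O(1).
\end{equation}
\end{enumerate}
The same holds for $\Pi^0_n$-complete sets, with right-c.e.\ in place of left-c.e.
\end{thm}

Since $K(j)=O(\log j)$, these reals are almost incompressible by $\emptyset^{(n-1)}$. One might therefore expect them to be random relative to the much weaker oracle $\emptyset'$. They never are.

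\begin{thm}[No randomness of the second level]\label{thm:not2}
Let $n\geq2$, let $X$ be $\Sigma^0_n$-complete or $\Pi^0_n$-complete, and let $U$ be optimal. Then $\Omega_U[X]$ lies in a null $\Pi^0_1(\emptyset')$ class. In particular, it is not weakly 2-random.
\end{thm}

The reason is that the two bounds in \eqref{eq:sandwich} interact. By the upper bound, only a fraction $O(\tau(j))$ of the strings of length $j$ are ever candidates for $\alpha\restr j$. By the lower bound, $\alpha$ avoids suitable sets whose measure is a small multiple of $\tau(j)$. So there is an $L$ such that $\alpha$ never has $L$ consecutive zeros starting at any of a certain $\emptyset'$-computable sequence of positions. A typical real has such blocks infinitely often.

The lower bound does not depend on the machine halting. It gives a general form of the principle that motivates \cite{BCP1}.

\begin{thm}[Complete properties of oracle machines]\label{thm:general}
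Let $n\geq2$, let $U$ be a universal oracle machine, and let $P$ be a set of partial functions. Suppose that $\{Z\mid U(Z)\in P\}$ is a $\Sigma^0_n$ class and that the index set $\{e\mid\varphi_e\in P\}$ is $\Sigma^0_n$-hard. Then the probability $\alpha$ that $U(Z)\in P$ satisfies
\[
C^{\emptyset^{(n-1)}}(\alpha\restr j\mid j)\geq j-K(j)-O(1).
\]
In particular, $\alpha$ is 1-random. For each $n\geq2$ there is such a $P$ whose probability is not weakly 2-random for any universal $U$.
\end{thm}

Next we look between the levels of the hierarchy. The lowest case behaves differently from all the others.

\begin{thm}[Boolean combinations of c.e.\ sets]\label{thm:bool}
Let $X$ be a nonempty finite Boolean combination of c.e.\ sets. As $U$ ranges over the universal machines, $\Omega_U[X]$ ranges over exactly the 1-random left-c.e.\ reals in $(0,1)$. In contrast, if $X$ is complete among the $\omega$-c.e.\ sets, then every rational in $(0,1)$ is of the form $\Omega_U[X]$ with $U$ universal.
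\end{thm}

In Definition \ref{def:tame} we introduce the \emph{tame} reals relative to an oracle. For the oracle $\emptyset^{(n-1)}$, the tame reals in $(0,1)$ are the $\mathbf{0}^{(n-1)}$-left-c.e.\ reals that satisfy the upper bound in \eqref{eq:sandwich}.

\begin{thm}[Higher Boolean combinations]\label{thm:diff}
Let $n\geq2$ and let $X$ be a finite Boolean combination of $\Sigma^0_n$ sets which is both $\Sigma^0_n$-hard and $\Pi^0_n$-hard. The numbers $\Omega_U[X]$ with $U$ universal are exactly the reals in $(0,1)$ that are differences of two reals tame relative to $\emptyset^{(n-1)}$. They include all $\mathbf{0}^{(n-1)}$-computable reals in $(0,1)$.
\end{thm}

Let $\TA$ be the set of codes of true sentences of arithmetic.

\begin{thm}[True arithmetic]\label{thm:ta}
A real $\alpha\in(0,1)$ equals $\Omega_U[\TA]$ for some universal $U$ if and only if there are rationals $r_n$, computable from $\emptyset^{(n)}$ uniformly in $n$, with $|\alpha-r_n|=O(\tau(n))$. These reals include every arithmetical real in $(0,1)$, as well as reals that are $n$-random for all $n$.
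\end{thm}

Thus the answer to (Q2) depends on the machine. The probability can be $1/2$, it can be $n$-random but not $(n+1)$-random for any given $n$, and it can be arithmetically random.

\subsection{Turing degrees of the probabilities}

The probabilities in the first part of Theorem \ref{thm:bool} all have degree $\mathbf{0}'$. Making $X$ harder does not make the probability computationally stronger.

\begin{thm}[Generalized lowness]\label{thm:low}
Let $n\geq2$, let $X$ be $\Sigma^0_n$-complete or $\Pi^0_n$-complete, let $U$ be optimal, and put $\alpha=\Omega_U[X]$. Then $\alpha'\equiv_T\alpha\oplus\emptyset'$, so $\alpha$ does not compute the halting problem. On the other hand, $\alpha\oplus\emptyset^{(n-1)}\equiv_T\emptyset^{(n)}$.
\end{thm}

For the probabilities studied in \cite{BCP1}, dependence of the degree on the machine follows from results on relativized halting probabilities \cite{DHMN}. The numbers considered here are not 2-random, so those results do not apply, but the conclusion persists.

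\begin{coro}[Dependence of the degree on the machine]\label{cor:degrees}
Let $X$ be as in Theorem \ref{thm:low}. For every optimal $U$ there is a universal $V$ such that $\Omega_U[X]$ and $\Omega_V[X]$ are Turing incomparable.
\end{coro}

\section{Background, notation and basic tools}

We refer to \cite{DH} for standard facts about algorithmic randomness. Lebesgue measure is denoted by $\mu$, and logarithms are to base 2. Throughout this section $B$ is an arbitrary oracle that computes $\emptyset'$.

A \emph{weight function} is a uniformly left-c.e.\ function $w:\Nat\to[0,\infty)$ with finite sum. We write $w(D)=\sum_{x\in D}w(x)$. The values of $w$ and of $\tau$ are uniformly $B$-computable. By the coding theorem, every weight function is $O(m)$. The output distribution $m_U(x)=\Omega_U[\{x\}]$ of a prefix-free machine is a weight function, and $m=O(m_U)$ if $U$ is optimal.

Put $\tau(j)=\tau(0)$ for $j<0$. The inequality $K(j\pm i)\leq K(j)+2\log(i+1)+O(1)$ gives
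\begin{equation}\label{eq:regular}
\tau(j-i)=O\big((i+1)^2\tau(j)\big),\qquad
\sum_{i<j}2^im(i)=O\big(2^jm(j)\big),\qquad
(j+1)2^{-j}=O\big(\tau(j)\big).
\end{equation}

\subsection{Tame reals}

A restricted halting probability is assembled from the weights $m_U(x)$, and only a little of the total weight comes in small pieces. The following definition isolates this feature.

\begin{defi}[Tame reals]\label{def:tame}
A real $\beta\geq0$ is \emph{tame} (relative to $B$) if it is the limit of a $B$-computable nondecreasing sequence of dyadic rationals $(\beta_s)$, with $\beta_0=0$, such that
\[
\sum_s\min\big(\beta_{s+1}-\beta_s,\ 2^{-j}\big)=O\big(\tau(j)\big).
\]
We call $(\beta_s)$ a \emph{tame approximation}.
\end{defi}

The function $t\mapsto\min(t,2^{-j})$ is increasing and subadditive. Hence tame reals are closed under sums and positive dyadic multiples, and merging consecutive steps of a tame approximation leaves it tame.

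\begin{lem}[Subsums are tame]\label{lem:subsum}
If $w$ is a weight function and $D$ is c.e.\ in $B$, then $w(D)$ is tame. In particular, every nonnegative $B$-computable real is tame.
\end{lem}
\begin{proof}
Let $N_i$ be the number of $x$ with $w(x)>2^{-i}$. The function $i\mapsto2^{-i}N_i$ is left-c.e.\ and has sum at most $2w(\Nat)$, so it is $O(m(i))$. Therefore
\[
\sum_x\min\big(w(x),2^{-j}\big)=\int_0^{2^{-j}}\#\{x\mid w(x)>t\}\,dt\ \leq\ \sum_{i>j}2^{-i}N_i=O\big(\tau(j)\big).
\]
Enumerate $D$ with $D_0=\emptyset$ and at most one new element at each stage. Using $B$, choose nondecreasing dyadic rationals with $\beta_0=0$ and $w(D_s)-2^{-s}\leq\beta_s\leq w(D_s)$. The $s$th step exceeds the weight of the new element by at most $2^{-s}$. These errors contribute $O((j+1)2^{-j})$ to the sum in Definition \ref{def:tame}, so the approximation is tame by \eqref{eq:regular}. For the last claim, apply this to the binary digits of the real, with $w(i)=2^{-i}$, and add the integer part.
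\end{proof}

In the next lemma, a \emph{piece of level $j$} is either the number $2^{-j}$ or a dyadic interval of that length. A piece can be split into two pieces of the next level.

\begin{lem}[Splitting]\label{lem:split}
Let $\varepsilon>0$ be rational. Suppose that $B$ enumerates a list of pieces in which, for each $j$, the pieces of level at least $j$ have total size at most $\varepsilon\tau(j)$. Then, uniformly, $B$ can subdivide each piece into finitely many so that at most $\lceil2\varepsilon2^jm(j)\rceil$ of the resulting pieces have level $j$.
\end{lem}
\begin{proof}
Call level $j$ full when $\lceil2\varepsilon2^jm(j)\rceil$ pieces of that level have been accepted. To process a piece, accept it if its level is not full. Otherwise split it and process the two halves in turn.

Suppose that this does not terminate for some piece. Then all sufficiently high levels become full. Let $j$ be least such that all levels from $j$ on become full. No piece is split at level $j-1$, so every piece accepted at a level $\geq j$ comes from an original piece of level $\geq j$. But these accepted pieces have total size at least $2\varepsilon\tau(j)$, contrary to the hypothesis.
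\end{proof}

\begin{lem}[Tame reals are subsums]\label{lem:represent}
If $\beta$ is tame and $\delta>0$, then $\beta=r+w(D)$ for a dyadic rational $r\geq0$, a set $D$ that is c.e.\ in $B$, and a weight function $w$ with $w(\Nat)<\delta$.
\end{lem}
\begin{proof}
Write each step of a tame approximation in binary, expressing any integer part as a sum of ones. In a step of size $b$, the pieces of level $\geq j$ add up to at most $2\min(b,2^{-j})$. By Lemma \ref{lem:split}, there is a rational $c$ such that $\beta$ is the sum of a $B$-enumerated list with at most $\lceil c2^jm(j)\rceil$ pieces of level $j$.

Put $w(\langle j,i\rangle)=2^{-j}$ if $j\geq j_0$ and $i<c2^jm(j)$, and put $w=0$ otherwise. Since $m$ is left-c.e., so is $w$. Its sum is less than $\delta$ for large $j_0$. Let $D$ contain $\langle j,i\rangle$ when more than $i$ pieces of level $j$ appear, and let $r$ be the sum of the finitely many pieces of level less than $j_0$.
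\end{proof}

\begin{lem}[Tameness and complexity]\label{lem:upper}
If $\beta\in(0,1)$ is tame and not dyadic, then there are uniformly $B$-c.e.\ sets $V_j$ of strings of length $j$ with
\[
\beta\restr j\in V_j\qquad\text{and}\qquad|V_j|=O\big(2^j\tau(j)\big).
\]
Moreover, a real $\beta\in(0,1)$ is tame if and only if it is $B$-left-c.e.\ and $C^B(\beta\restr j\mid j)\leq j+\log\tau(j)+O(1)$.
\end{lem}
\begin{proof}
Dyadic rationals are tame and satisfy the complexity bound, so assume that $\beta$ is not dyadic.

Given a tame approximation, let $V_j$ consist of the prefixes of length $j$ of its terms. Then $\beta\restr j\in V_j$. There are $O(2^j\tau(j))$ steps of size at least $2^{-j}$, and the other steps have total length $O(\tau(j))$. A run of consecutive small steps of total length $\ell$ meets at most $2^j\ell+2$ dyadic intervals of level $j$. This gives the bound on $|V_j|$. The complexity bound follows by describing $\beta\restr j$ through its position in the enumeration of $V_j$.

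Conversely, suppose that $\beta$ is $B$-left-c.e.\ and $C^B(\beta\restr j\mid j)<j+\log\tau(j)+c$ for all $j$. For each $s$ in turn, run a nondecreasing approximation to $\beta$ further, until its first $j$ bits are seen to have such a description for all $j\leq s$. Let $\beta_s$ be the truncation of the current value to $s$ bits. This sequence is nondecreasing and converges to $\beta$.

The terms with $s\geq j$ lie in $O(2^j\tau(j))$ intervals of level $j$. The steps within one such interval contribute at most $2^{-j}$ in total to the sum in Definition \ref{def:tame}, and so does the step that leaves it. The first $j$ steps contribute at most $j2^{-j}$. Hence the approximation is tame.
\end{proof}

\subsection{Tame tests}

\begin{defi}[Tame tests]
A \emph{tame test} is a uniformly $B$-c.e.\ sequence $(T_k)$ of sets of strings for which there are computable positive rationals $\varepsilon_k\to0$ with
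\[
\sum_{\sigma\in T_k,\ |\sigma|\geq j}2^{-|\sigma|}\leq\varepsilon_k\tau(j)\qquad\text{for all $j,k$.}
\]
A real \emph{passes} the test if, for some $k$, it has no prefix in $T_k$.
\end{defi}

A real that passes all tame tests is not $B$-computable, since otherwise $T_k=\{\alpha\restr k\}$ would be a tame test by \eqref{eq:regular}. In particular, such a real is irrational.

The next lemma is the analogue, for tame reals, of the equivalence between randomness and Solovay completeness. Its second implication follows the method of Ku\v{c}era and Slaman \cite{KS}. Its third uses the standard fact that Solovay domination bounds initial segment complexity.

\begin{lem}[Randomness and domination]\label{lem:lower}
The following are equivalent for a $B$-left-c.e.\ real $\alpha\in(0,1)$:
\begin{enumerate}[(i)]
\item $C^B(\alpha\restr j\mid j)\geq j-K(j)-O(1)$;
\item $\alpha$ passes every tame test;
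\item for each tame $\beta$, the real $\alpha-2^{-k}\beta$ is $B$-left-c.e.\ for all large $k$.
\end{enumerate}
If these hold and $\alpha$ is tame, then the real $\alpha-2^{-k}\beta$ in (iii) is tame for all large $k$.
\end{lem}
\begin{proof}
(i)$\Rightarrow$(ii). Suppose that $\alpha$ fails a tame test. Passing to a subsequence, assume $\varepsilon_k=2^{-k}$. All strings in $T_k$ then have length at least $k$. By Lemma \ref{lem:split}, we may also assume that $T_k$ contains at most $\lceil2^{1-k}2^jm(j)\rceil$ strings of length $j$. So for each $k$ there is $j\geq k$ with
\[
C^B(\alpha\restr j\mid j)\leq\max\big(j-K(j)-k,\,0\big)+O(\log k)\leq j-K(j)-k+O(\log k).
\]
The last inequality holds because $j-K(j)\geq k-O(\log k)$ for $j\geq k$. For large $k$ this contradicts (i).

(ii)$\Rightarrow$(iii). Let $(\alpha_s)$ be a $B$-computable nondecreasing dyadic approximation to $\alpha$ with $\alpha_0=0$, chosen to be tame if $\alpha$ is tame. Let $b_0,b_1,\dots$ be the steps of a tame approximation to $\beta$. For each large $k$, define $T_k$ and a sequence $s_0<s_1<\cdots$ as follows, starting with $s_0=0$. Given $s_e$, consider the interval
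\[
[\alpha_{s_e},\ \alpha_{s_e}+2^{-k}b_e].
\]
If $b_e>0$, cover its part in $[0,1]$ by at most two dyadic intervals of length between $2^{-k}b_e$ and $2^{1-k}b_e$, and enumerate them into $T_k$. Then wait for a stage $s_{e+1}>s_e$ at which the approximation has passed the right endpoint.

The intervals of level $\geq j$ in $T_k$ have total length at most
\[
4\cdot2^{-k}\sum_e\min\big(b_e,2^{k-j}\big)=O\big(2^{-k}\tau(j-k)\big)=O\big(k^22^{-k}\tau(j)\big).
\]
So this is a tame test. Choose $k$ such that $\alpha$ has no prefix in $T_k$. Since $\alpha$ is irrational, every wait for this $k$ ends, and
\[
\alpha-2^{-k}\beta=\sum_e\big(\alpha_{s_{e+1}}-\alpha_{s_e}-2^{-k}b_e\big).
\]
The terms are $B$-computable, nonnegative, and at most $\alpha_{s_{e+1}}-\alpha_{s_e}$. Hence the sum is $B$-left-c.e., and it is tame if $(\alpha_s)$ is. Increasing $k$ adds a positive dyadic multiple of $\beta$, which preserves both properties.

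(iii)$\Rightarrow$(i). We first build one tame real $\Theta$ that satisfies (i). Let $J$ be the $B$-c.e.\ set of strings $\sigma$ with
\[
C^B(\sigma\mid|\sigma|)<|\sigma|-K(|\sigma|)-2.
\]
It has at most $2^jm(j)/4$ strings of length $j$. Start with $\Theta_0=0$. At each stage, if the current value lies in the half-open dyadic interval of a string already enumerated into $J$, take the earliest such string and move to the right endpoint of its interval.

Each string is used at most once, so the limit $\Theta$ is at most $1/4$. The sum in Definition \ref{def:tame} is at most $\sum_i2^im(i)\min(2^{-i},2^{-j})$, which is $O(\tau(j))$ by \eqref{eq:regular}. So $\Theta$ is tame.

The real $\Theta$ is not dyadic. Otherwise all sufficiently short dyadic intervals adjacent to it would belong to $J$, and the approximation would reach $\Theta$ and then move past it. It follows that $\Theta$ has no prefix in $J$, since such a prefix would eventually be acted upon. Hence $\Theta$ satisfies (i).

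By (iii), $\alpha=2^{-k}\Theta+\gamma$ for some $k$ and some $B$-left-c.e.\ real $\gamma$. Given $\alpha\restr j$, we can use $B$ to approximate $\Theta$ and $\gamma$ from below until the corresponding value of $2^{-k}\Theta+\gamma$ is within $2^{1-j}$ of $\alpha$. At that point we know $\Theta$ to within $2^{k+1-j}$. Thus $C^B(\Theta\restr j\mid j)\leq C^B(\alpha\restr j\mid j)+O(1)$, which gives (i) for $\alpha$.
\end{proof}

\subsection{Building universal machines}

As in \cite{CHKW,BCP1}, we obtain a prescribed probability by running a fixed universal machine on a small part of the input space and correcting the total on the rest. Fix a universal prefix-free machine $V$ for this purpose.

\begin{lem}[Prescribed probabilities]\label{lem:realize}
Let $X\neq\emptyset$ and $\alpha\in(0,1)$. Suppose that a number $k$, a weight function $w$ and a set $D\leq_mX$ satisfy $2^{-k}+w(\Nat)<\min(\alpha,1-\alpha)$. Suppose also that the real
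\[
\rho=\alpha-2^{-k}\Omega_V[X]-w(D)
\]
is left-c.e., or has a binary expansion that is many-one reducible to $X$. Then $\alpha=\Omega_U[X]$ for some universal $U$.
\end{lem}
\begin{proof}
We have $0<\rho\leq\alpha$. Fix $x_0\in X$ and a reduction $f$ of $D$ to $X$. Use the Kraft--Chaitin theorem to reserve one string $\sigma$ of length $k$, and to give programs of total weight $w(x)$ to the output $f(x)$, for each $x$.

If $\rho$ is left-c.e., give further weight $\rho$ to $x_0$. Otherwise let $g$ reduce the digits of $\rho$ to $X$, and choose $l$ with $2^{-k}+w(\Nat)+\alpha+2^{-l}<1$. Give $x_0$ the weight $0.(\rho\restr l)$, and give $g(i)$ the weight $2^{-i}$ for each $i>l$.

In both cases the total requested weight is less than 1. Let $U$ simulate $V$ on the extensions of $\sigma$. Then $U$ is universal and $\Omega_U[X]=2^{-k}\Omega_V[X]+w(D)+\rho=\alpha$.
\end{proof}

\section{Complete sets in the arithmetical hierarchy}

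In this section $n\geq2$ and $B=\emptyset^{(n-1)}$, so the sets c.e.\ in $B$ are the $\Sigma^0_n$ sets. Replacing an irrational $\alpha$ by $1-\alpha$ flips its bits. This affects neither \eqref{eq:sandwich} nor the conclusions of Theorems \ref{thm:not2} and \ref{thm:low}.

\subsection{The complexity of the probabilities}

\begin{lem}[From optimal machines to reals]\label{lem:onlyif}
Let $U$ be optimal. If $X$ is $\Sigma^0_n$-complete, then $\Omega_U[X]$ is tame and satisfies the conditions of Lemma \ref{lem:lower}. If $X$ is $\Pi^0_n$-complete, then the same holds for $1-\Omega_U[X]$.
\end{lem}
\begin{proof}
Let $X$ be $\Sigma^0_n$-complete. The real $\Omega_U[X]=m_U(X)$ lies in $(0,1)$ and is tame by Lemma \ref{lem:subsum}. We check condition (iii) of Lemma \ref{lem:lower}.

Given a tame $\beta$, write $\beta=r+w(D)$ as in Lemma \ref{lem:represent}, and let $f$ reduce $D$ to $X$. Then $w'(y)=w(f^{-1}(y))$ is a weight function with $w'(X)=w(D)$. By optimality, $2^{-k}w'\leq m_U$ for large $k$. Now
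\[
\Omega_U[X]-2^{-k}\beta=-2^{-k}r+\sum_{y\in X}\big(m_U(y)-2^{-k}w'(y)\big).
\]
The summands are nonnegative and uniformly $B$-computable, so this real is $B$-left-c.e.

If $X$ is $\Pi^0_n$-complete, then $1-\Omega_U[X]=(1-\Omega_U)+\Omega_U[\Nat\setminus X]$. Adding a nonnegative $B$-computable real preserves both tameness and (iii).
\end{proof}

Together with Lemma \ref{lem:upper}, this proves (b)$\Rightarrow$(c) in Theorem \ref{thm:char}. The implication (a)$\Rightarrow$(b) is immediate.

\subsection{From reals to probabilities}

\begin{proof}[Proof of (c)$\Rightarrow$(a) in Theorem \ref{thm:char}]
Let $X$ be $\Sigma^0_n$-complete, and let $\alpha$ satisfy (c). By Lemma \ref{lem:upper}, $\alpha$ is tame. By Lemmas \ref{lem:subsum} and \ref{lem:lower}, the real $\alpha-2^{-k}\Omega_V[X]$ is tame for all large $k$. Write it as $r+w(D)$ using Lemma \ref{lem:represent}, with $2^{-k}+w(\Nat)<\min(\alpha,1-\alpha)$. Since $D\leq_mX$ and $r$ is rational, Lemma \ref{lem:realize} applies.

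Now let $X$ be $\Pi^0_n$-complete, and let $\alpha$ be $B$-right-c.e.\ and satisfy \eqref{eq:sandwich}. The same reasoning, applied to $1-\alpha$, gives
\[
1-\alpha-2^{-k}\Omega_V[\Nat\setminus X]=r+w(D),
\]
again with $2^{-k}+w(\Nat)<\min(\alpha,1-\alpha)$. Hence
\[
\alpha-2^{-k}\Omega_V[X]-w(\Nat\setminus D)=1-r-w(\Nat)-2^{-k}\Omega_V.
\]
The right-hand side is $\emptyset'$-computable. Its binary expansion and the set $\Nat\setminus D$ are therefore both reducible to $X$, and Lemma \ref{lem:realize} applies.
\end{proof}

\subsection{The probabilities are not 2-random}

Let $j_u$ be the least $j$ with $\tau(j)\leq2^{-u}$. This sequence is nondecreasing, unbounded and $\emptyset'$-computable. It is a version of the busy beaver function; compare \cite{Andreev}. By \eqref{eq:regular} there is $c>0$ with
\begin{equation}\label{eq:levels}
c\,2^{-u}\leq\tau(j_u)\leq2^{-u}\qquad\text{for all $u$.}
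\end{equation}
Combining this with \eqref{eq:regular} once more, we see that
\begin{equation}\label{eq:gaps}
\text{for each $L$ there is $r\geq1$ such that $j_{u+r}>j_u+L$ for all $u$.}
\end{equation}

\begin{lem}[Avoided blocks]\label{lem:blocks}
Suppose that $\alpha\in(0,1)$ is tame and passes every tame test. Let $b$ be a $B$-computable function that assigns to each $L\geq1$ and each string $\sigma$ a string $b(L,\sigma)$ of length $L$. Then there is an $L$ such that, for all $u$, the string
\[
(\alpha\restr j_u)\ast b(L,\alpha\restr j_u)
\]
is not a prefix of $\alpha$.
\end{lem}
\begin{proof}
Take the sets $V_j$ of Lemma \ref{lem:upper} for $\alpha$, and put
\[
T_L=\{\sigma\ast b(L,\sigma)\mid\sigma\in V_{j_u}\text{ for some }u\}.
\]
The strings that come from a given $u$ have length $j_u+L$ and total weight $O(2^{-L}2^{-u})$. Given $j$, let $u$ be least with $j_u+L\geq j$. By \eqref{eq:levels} and \eqref{eq:regular}, the strings in $T_L$ of length at least $j$ have total weight
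\[
O\big(2^{-L}2^{-u}\big)=O\big(2^{-L}\tau(j_u)\big)=O\big(2^{-L}\tau(j-L)\big)=O\big(L^22^{-L}\tau(j)\big).
\]
So $(T_L)$ is a tame test, and $\alpha$ has no prefix in some $T_L$. Since $\alpha\restr j_u\in V_{j_u}$ for every $u$, this $L$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:not2}]
By Lemma \ref{lem:onlyif}, we may apply Lemma \ref{lem:blocks} to $\alpha=\Omega_U[X]$, or to $1-\Omega_U[X]$ in the $\Pi^0_n$ case. Use $b(L,\sigma)=0^L$. For the resulting $L$, the real belongs to the class
\[
\{Z\mid\text{for all $u$, the $L$ bits that follow $Z\restr j_u$ are not all zero}\}.
\]
This is a $\Pi^0_1(\emptyset')$ class, and hence a $\Pi^0_2$ class. By \eqref{eq:gaps}, infinitely many of the blocks in its definition are pairwise disjoint, so it is null.
\end{proof}

The true $\Sigma_n$ sentences form a $\Sigma^0_n$-complete set, so this answers (Q1) for $n\geq2$. For $n=1$ the probability is computable from $\emptyset'$.

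\subsection{The probabilities are generalized low}

We want to show that computations with oracle $\alpha$ rarely take long to halt. The oracles that produce a late computation form a set of measure slightly larger than $\tau$, which is too large for a tame test. We shrink it by choosing the avoided blocks so that they carry a fixed share of this set.

\begin{proof}[Proof of Theorem \ref{thm:low}]
By Lemma \ref{lem:onlyif}, we may assume that $\alpha$ is tame and passes all tame tests. Let $(\Phi_e)$ list the Turing functionals, with the convention that a computation halting at step $t$ reads at most $t$ bits of its oracle. Put
\[
G_v=\{Z\mid\text{for some $e\leq v$, $\Phi_e^Z(e)$ halts at a step $t$ with $j_v\leq t<j_{v+1}$}\}.
\]
These clopen sets are uniformly $\emptyset'$-computable, and $G_v$ depends only on the first $j_{v+1}$ bits. The function
\[
t\mapsto\sum_e(e+1)^{-2}\,\mu\{Z\mid\Phi_e^Z(e)\text{ halts at step }t\}
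\]
is a weight function, so it is $O(m(t))$. Hence
\[
\mu(G_v)=O\big((v+1)^2\tau(j_v)\big)=O\big((v+1)^22^{-v}\big).
\]
Let $\nu$ be the measure with density $1+\sum_v2^v(v+1)^{-4}\mathbf{1}_{G_v}$ with respect to $\mu$. It is finite, and its values on cylinders are positive and uniformly $\emptyset'$-computable. So for each $L$ and $\sigma$ we can use $B$ to find a string $b(L,\sigma)$ of length $L$ with
\[
\nu\big(\sigma\ast b(L,\sigma)\big)>2^{-L-1}\nu(\sigma).
\]
Take $L$ from Lemma \ref{lem:blocks}, and then $r$ from \eqref{eq:gaps}. Let $F_v$ be the set of $Z$ such that, for every $i<\lfloor v/r\rfloor$, the prefix $\sigma=Z\restr j_{ir}$ is not followed in $Z$ by $b(L,\sigma)$. Then $\alpha\in F_v$, and $F_v$ depends only on the first $j_v$ bits.

The $i$th condition concerns bits between positions $j_{ir}$ and $j_{(i+1)r}$. It removes at least the fraction $2^{-L-1}$ of the $\nu$-measure left by the earlier conditions. Therefore
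\[
\mu(F_v\cap G_v)\leq(v+1)^42^{-v}\nu(F_v)\leq\eta_v2^{-v},
\qquad\text{where}\quad
\eta_v=c'(v+1)^4\big(1-2^{-L-1}\big)^{\lfloor v/r\rfloor}
\]
and $c'$ is a rational constant.

Let $T_k$ contain, for each $v\geq k$, the strings of length $j_{v+1}$ that generate $F_v\cap G_v$. If $j_{v+1}\geq j$, then $2^{-v}=O(\tau(j))$ by \eqref{eq:levels}. So the strings in $T_k$ of length at least $j$ have total weight
\[
O\Big(\tau(j)\sum_{v\geq k}\eta_v\Big).
\]
The series $\sum_v\eta_v$ converges computably, so $(T_k)$ is a tame test. It follows that there is $k$ such that $\alpha\notin G_v$ for all $v\geq k$.

Thus for $e\geq k$, the computation $\Phi_e^\alpha(e)$ either halts before step $j_e$ or never halts. Since $(j_e)$ is $\emptyset'$-computable, $\alpha'\leq_T\alpha\oplus\emptyset'$. In particular, $\alpha\not\geq_T\emptyset'$.

Finally, $\beta=\sum_{e\in B'}4^{-e-1}$ is tame by Lemma \ref{lem:subsum}. By condition (iii) of Lemma \ref{lem:lower}, it is right-c.e.\ relative to $\alpha\oplus B$. Being also $B$-left-c.e., it is computable from $\alpha\oplus B$, and hence so is $B'$. Conversely, $\alpha\leq_TB'$ because $\alpha$ is $B$-left-c.e.
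\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degrees}]
Let $X$ be $\Sigma^0_n$-complete and put $\alpha=\Omega_U[X]$. For large $k$, the real $\beta=\alpha+2^{-k}\Omega_U$ lies in $(0,1)$, is tame, and satisfies condition (iii) of Lemma \ref{lem:lower}. By Theorem \ref{thm:char}, it is the probability of $X$ for some universal machine. If one of $\alpha,\beta$ computed the other, it would compute $\Omega_U$, and hence $\emptyset'$. This contradicts Theorem \ref{thm:low}. For a $\Pi^0_n$-complete set, argue in the same way with $1-\alpha$.
\end{proof}

\subsection{Complete properties of oracle machines}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The measure of a $\Sigma^0_n$ class is $B$-left-c.e.\ \cite[Section 2.1]{BCP1}, so $\alpha$ is $B$-left-c.e. Also $0<\alpha<1$, since $P$ contains some partial computable functions and omits others. We verify condition (iii) of Lemma \ref{lem:lower}.

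Write a given tame real as $\beta=r+w(D)$ with $w(\Nat)<1$, and let $f$ reduce $D$ to the index set of $P$. Take a prefix-free machine with output distribution $w$. Let $M$ be the oracle machine that searches for a prefix of its oracle in the domain of this machine. If it finds one, with output $x$, it computes $\varphi_{f(x)}$.

The probability that $M(Z)\in P$ is $w(D)+\xi$. Here $\xi=1-w(\Nat)$ if the empty function is in $P$, and $\xi=0$ otherwise, so $\xi$ is $B$-computable. If $U$ simulates $M$ above the string $\sigma$, then
\[
\alpha=2^{-|\sigma|}\big(w(D)+\xi\big)+\mu\{Z\mid\sigma\not\prec Z\text{ and }U(Z)\in P\}.
\]
The last term is $B$-left-c.e. Hence $\alpha-2^{-k}\beta$ is $B$-left-c.e.\ for all $k\geq|\sigma|$. The complexity bound follows from Lemma \ref{lem:lower}, and 1-randomness follows from \eqref{eq:gacs}.

For the last claim, let $X$ be $\Sigma^0_n$-complete and let $P=\{h\mid h(0)\downarrow\,\in X\}$. This property satisfies the hypotheses. Its probability is $w(X)$ for the weight function $w(x)=\mu\{Z\mid U(Z)(0)=x\}$, so it is tame. The proof of Theorem \ref{thm:not2} now applies to it.
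\end{proof}

\section{Boolean combinations and true arithmetic}

\subsection{Boolean combinations of c.e.\ sets}

We use the following theorem of Barmpalias and Lewis-Pye \cite{BLP}, in the form given by Miller \cite{Miller}.

\begin{thm}[Derivatives of d.c.e.\ reals \cite{BLP,Miller}]\label{thm:derivative}
Fix a computable nondecreasing sequence of rationals $(\Omega_s)$ with a 1-random limit $\Omega$. Let $(\gamma_s)$ be a computable sequence of rationals with $\sum_s|\gamma_{s+1}-\gamma_s|<\infty$ and limit $\gamma$. Then
\[
\partial\gamma=\lim_s\frac{\gamma-\gamma_s}{\Omega-\Omega_s}
\]
exists and depends only on $\gamma$. It is positive if and only if $\gamma$ is a 1-random left-c.e.\ real.
\end{thm}

Clearly $\partial$ is linear, and it is nonnegative on left-c.e.\ reals. We will show that it is nonnegative on $\Omega_U[Y]$ for every Boolean combination $Y$ of c.e.\ sets. The next lemma is a general form of the amplification used in \cite{BLP} for $\Pi^0_1$ sets.

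\begin{lem}[Marked steps]\label{lem:marked}
Let $(a_t)$ be a computable increasing sequence of rationals with limit $a\in(0,1]$ and $a_0\geq0$. Let $N$ be a computable function and let $0<\varepsilon<1$ be rational. Suppose that for each $i$, at most $N(i)$ indices $t\geq i$ are called \emph{$i$-marked}, and that
\begin{equation}\label{eq:marked}
\sum_{\substack{i\leq t<j\\ t\text{ is $i$-marked}}}(a_{t+1}-a_t)\ \geq\ \varepsilon\,(a_j-a_i)\qquad\text{for all $i<j$.}
\end{equation}
Then $a$ is not 1-random.
\end{lem}
\begin{proof}
Put $q=(1-\varepsilon/2)/(1-\varepsilon)>1$. We define an effective procedure $R(r,\delta)$, for $r\in\Nat$ and rational $\delta>0$. It starts at some index $i$ and enumerates closed intervals of total length at most $\delta$. It will have two properties:
\begin{itemize}
\item if it never returns, then $a$ lies in one of its intervals;
\item if it returns at index $j$, then $a_j-a_i\geq q^r\delta$.
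\end{itemize}
The procedure $R(0,\delta)$ enumerates $[a_i,a_i+\delta]$ and waits for an index $j$ with $a_j>a_i+\delta$. The procedure $R(r+1,\delta)$ chooses an integer $M>2N(i)/\varepsilon$ and calls $R(r,\delta/M)$ successively $M$ times. Each call starts at the index where the previous one returned.

The first property and the bound on the total length follow by induction. For the second, suppose that $R(r+1,\delta)$ returns at $j$. At least $(1-\varepsilon/2)M$ of its calls contain no $i$-marked step. By induction, the steps between $i$ and $j$ that are not $i$-marked add up to at least $(1-\varepsilon/2)q^r\delta$. By \eqref{eq:marked}, they add up to at most $(1-\varepsilon)(a_j-a_i)$. Hence $a_j-a_i\geq q^{r+1}\delta$.

Given $k$, choose $r$ with $q^r2^{-k}>1$, and start $R(r,2^{-k})$ at index 0. It cannot return, so it covers $a$ by intervals of total length at most $2^{-k}$. This is uniform in $k$. Enlarging the intervals slightly gives a \ml test that $a$ fails.
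\end{proof}

\begin{lem}[Nonnegative derivatives]\label{lem:nonneg}
Let $U$ be universal, and let $Y$ be a finite Boolean combination of c.e.\ sets. Then $\partial\,\Omega_U[Y]$ exists and is nonnegative.
\end{lem}
\begin{proof}
The set $Y$ has a computable approximation $(Y_s)$ that changes at most $d$ times on each argument, for some constant $d$. Let $m_s(x)$ be the weight of the $U$-programs that have produced $x$ by stage $s$, so that $m_s$ has computable finite support. Put
\[
\Omega_s=\sum_xm_s(x),\qquad
\gamma_s=\sum_xm_s(x)Y_s(x),\qquad
v_s=\sum_{t<s}\sum_xm_t(x)\,|Y_{t+1}(x)-Y_t(x)|.
\]
The sequence $(v_s)$ is nondecreasing, with a limit $v\leq d$. The sequence $(\gamma_s)$ has bounded variation and converges to $\gamma=\Omega_U[Y]$. So $\partial\gamma$ and $\partial v$ exist. Their signs do not depend on the choice of $\Omega$ in Theorem \ref{thm:derivative}, and we take $\Omega=\Omega_U$.

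Suppose that $\partial\gamma<0$. Choose rationals $c,c'$ with $0<c<-\partial\gamma$ and $c'>\max(c,\partial v)$. By Theorem \ref{thm:derivative}, for each large $s$ there is $s'>s$ with $\Omega_{s'}>\Omega_s$ and
\[
\gamma_s-\gamma_{s'}>c\,(\Omega_{s'}-\Omega_s),\qquad v_{s'}-v_s<c'(\Omega_{s'}-\Omega_s).
\]
Searching for such stages gives a computable sequence $s_0<s_1<\cdots$ in which consecutive terms satisfy these inequalities. Put $a_t=\Omega_{s_t}$.

Call $t\geq i$ $i$-marked if, between stages $s_t$ and $s_{t+1}$, the approximation to $Y$ changes on some $x$ in the support of $m_{s_i}$. The number of $i$-marked indices is at most $d$ times the size of that support, which is computable from $i$.

Let $i<j$. Since the weights only increase, $\gamma_{s_i}-\gamma_{s_j}$ is at most the sum of $m_{s_i}(x)$ over those $x$ on which the approximation changes between $s_i$ and $s_j$. Each such $x$ of positive weight adds at least $m_{s_i}(x)$ to $(v_s)$ during an $i$-marked step. Hence
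\[
c\,(a_j-a_i)\ <\ \gamma_{s_i}-\gamma_{s_j}\ \leq\sum_{\substack{i\leq t<j\\ t\text{ is $i$-marked}}}(v_{s_{t+1}}-v_{s_t})\ \leq\ c'\!\!\sum_{\substack{i\leq t<j\\ t\text{ is $i$-marked}}}(a_{t+1}-a_t).
\]
Lemma \ref{lem:marked}, with $\varepsilon=c/c'$, shows that $\Omega_U$ is not 1-random. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bool}]
Let $X$ be a nonempty Boolean combination of c.e.\ sets, let $x_0\in X$, and let $U$ be universal. Then $U$ simulates the machine that outputs $x_0$ whenever $U$ halts. So $m_U(x_0)$ is a positive multiple of $\Omega_U$ plus a left-c.e.\ real, and $\partial m_U(x_0)>0$. By Lemma \ref{lem:nonneg},
\[
\partial\,\Omega_U[X]=\partial m_U(x_0)+\partial\,\Omega_U[X\setminus\{x_0\}]>0.
\]
Therefore $\Omega_U[X]$ is a 1-random left-c.e.\ real.

Conversely, let $\alpha\in(0,1)$ be 1-random and left-c.e. For large $k$, the real $\alpha-2^{-k}\Omega_V[X]$ has positive derivative, so it is left-c.e. Apply Lemma \ref{lem:realize} with $w=0$ and $D=X$.

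Finally, let $X$ be complete among the $\omega$-c.e.\ sets, and let $\alpha\in(0,1)$ be rational. The set $D=\Nat\setminus X$ is $\omega$-c.e., so $D\leq_mX$. For large $k$, put $w=2^{-k}m_V$. Then
\[
\alpha-2^{-k}\Omega_V[X]-w(D)=\alpha-2^{-k}\Omega_V.
\]
This real is right-c.e., so its binary expansion is $\omega$-c.e.\ and reduces to $X$. Lemma \ref{lem:realize} applies.
\end{proof}

\subsection{Boolean combinations at higher levels}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
Let $B=\emptyset^{(n-1)}$. The characteristic function of $X$ is an integer linear combination of characteristic functions of $\Sigma^0_n$ sets. By Lemma \ref{lem:subsum}, $\Omega_U[X]$ is therefore a difference of tame reals for every $U$.

Conversely, let $\alpha\in(0,1)$ be such a difference. Then so is $\alpha-2^{-k}\Omega_V[X]$, for any $k$. By Lemma \ref{lem:represent}, we can write
\[
\alpha-2^{-k}\Omega_V[X]=r_1+w_1(D_1)-r_2-w_2(D_2),
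\]
where $r_1,r_2$ are dyadic and $D_1,D_2$ are $\Sigma^0_n$. We may make $2^{-k}$, $w_1(\Nat)$ and $w_2(\Nat)$ as small as we like.

Let $D=D_1\oplus(\Nat\setminus D_2)$, and let $w$ be the corresponding join of $w_1$ and $w_2$. Since $X$ is both $\Sigma^0_n$-hard and $\Pi^0_n$-hard, $D\leq_mX$. The remainder in Lemma \ref{lem:realize} is $r_1-r_2-w_2(\Nat)$. It is $\emptyset'$-computable, so its expansion reduces to $X$, and the lemma applies. The last claim of the theorem follows from Lemma \ref{lem:subsum}.
\end{proof}

\subsection{True arithmetic}

\begin{proof}[Proof of Theorem \ref{thm:ta}]
Call a real \emph{approximable} if it has approximations $r_n$ as in the statement. Approximable reals are closed under rational linear combinations. They include the arithmetical reals, since finitely many $r_n$ can be chosen freely and $2^{-n}=O(\tau(n))$.

In a standard coding, a sentence with code $x$ has at most $x$ quantifiers. So for $n\geq1$, the oracle $\emptyset^{(n)}$ uniformly decides the sentences with codes less than $n$, and computes their weights under $m_U$. The remaining outputs have total weight $O(\tau(n))$. Hence $\Omega_U[\TA]$ is approximable.

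Conversely, let $\alpha\in(0,1)$ be approximable, and fix $k$ with $2^{1-k}<\min(\alpha,1-\alpha)$. The real $\gamma=\alpha-2^{-k}\Omega_V[\TA]$ is approximable, say with $|\gamma-r_n|\leq c\,\tau(n)$ for a rational $c$. Define
\[
u_n=\min_{i\leq n}\big(r_i+c\,\tau(i)\big),\qquad
\ell_n=\max_{i\leq n}\big(u_i-2c\,\tau(i)\big).
\]
Then $\gamma\leq u_n\leq\gamma+2c\,\tau(n)$, so the sequence $(\ell_n)$ is nondecreasing and converges to $\gamma$. As $(u_n)$ is nonincreasing, the increments $a_n=\ell_{n+1}-\ell_n$ satisfy
\[
0\leq a_n\leq2c\big(\tau(n)-\tau(n+1)\big)=2c\,m(n).
\]
Choose $n_0$ with $8c\,\tau(n_0)<2^{-k}$. For $n\geq n_0$ and $i\geq1$, put $w(\langle n,i\rangle)=2^{-i}$ if $2^{-i}<4c\,m(n)$, and put $w=0$ elsewhere. This is a weight function, and $w(\Nat)\leq8c\,\tau(n_0)<2^{-k}$.

Let $D$ be the set of $\langle n,i\rangle$ such that $n\geq n_0$ and the $i$th binary digit of $a_n$ is 1. From $n$ and $i$ we can compute a sentence expressing this, so $D\leq_m\TA$. Each member $\langle n,i\rangle$ of $D$ has weight $2^{-i}$, because $2^{-i}\leq a_n\leq2c\,m(n)$. Therefore
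\[
\gamma-w(D)=\gamma-\sum_{n\geq n_0}a_n=\ell_{n_0}.
\]
This real is arithmetical, so Lemma \ref{lem:realize} gives a universal $U$ with $\Omega_U[\TA]=\alpha$.

It remains to find an approximable real that is $n$-random for all $n$. We define $\alpha\restr n$ together with a $\Pi^0_1(\emptyset^{(n)})$ class $P_n$ that consists of $(n+1)$-random reals. We maintain that $P_0\cap\dots\cap P_n$ has positive measure above $\alpha\restr n$.

To continue, choose a next bit above which this measure is still positive. Then let $P_{n+1}$ be the complement of a sufficiently small member of the universal \ml test relative to $\emptyset^{(n+1)}$. Both choices are uniformly computable in $\emptyset^{(n+1)}$, which computes the measures of $\Pi^0_1(\emptyset^{(n)})$ classes. The classes are closed, so $\alpha$ belongs to all of them. Finally, $r_n=0.(\alpha\restr n)$ is computable from $\emptyset^{(n)}$ uniformly in $n$, and $|\alpha-r_n|\leq2^{-n}=O(\tau(n))$.
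\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Andreev}
M.~Andreev. Busy beavers and Kolmogorov complexity. In \emph{Pursuit of the Universal (CiE 2016)}, Lecture Notes in Computer Science 9709, Springer, 2016.

\bibitem{Survey}
G.~Barmpalias. Aspects of Chaitin's Omega. In \emph{Algorithmic Randomness: Progress and Prospects}, Cambridge University Press, 2020. arXiv:1707.08109.

\bibitem{BCP1}
G.~Barmpalias, D.~Cenzer and C.~P.~Porter. Random numbers as probabilities of machine behaviour. \emph{Theoret. Comput. Sci.} 673 (2017), 1--18. arXiv:1605.05838.

\bibitem{BCP2}
G.~Barmpalias, D.~Cenzer and C.~P.~Porter. The probability of a computable output from a random oracle. \emph{ACM Trans. Comput. Log.} 18(3) (2017). arXiv:1612.08537.

\bibitem{BLP}
G.~Barmpalias and A.~Lewis-Pye. Differences of halting probabilities. \emph{J. Comput. System Sci.} 89 (2017), 349--360.

\bibitem{BFGM}
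V.~Becher, S.~Figueira, S.~Grigorieff and J.~S.~Miller. Randomness and halting probabilities. \emph{J. Symbolic Logic} 71 (2006), 1411--1430.

\bibitem{BG}
V.~Becher and S.~Grigorieff. From index sets to randomness in $\emptyset^n$: random reals and possibly infinite computations, part II. \emph{J. Symbolic Logic} 74 (2009), 124--156.

\bibitem{CHKW}
C.~S.~Calude, P.~H.~Hertling, B.~Khoussainov and Y.~Wang. Recursively enumerable reals and Chaitin $\Omega$ numbers. \emph{Theoret. Comput. Sci.} 255 (2001), 125--149.

\bibitem{Chaitin}
G.~J.~Chaitin. A theory of program size formally identical to information theory. \emph{J. ACM} 22 (1975), 329--340.

\bibitem{DH}
R.~G.~Downey and D.~R.~Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem{DHMN}
R.~G.~Downey, D.~R.~Hirschfeldt, J.~S.~Miller and A.~Nies. Relativizing Chaitin's halting probability. \emph{J. Math. Log.} 5 (2005), 167--192.

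\bibitem{Gacs}
P.~G\'acs. Exact expressions for some randomness tests. \emph{Z. Math. Logik Grundlag. Math.} 26 (1980), 385--394.

\bibitem{KS}
A.~Ku\v{c}era and T.~A.~Slaman. Randomness and recursive enumerability. \emph{SIAM J. Comput.} 31 (2001), 199--211.

\bibitem{Miller}
J.~S.~Miller. On work of Barmpalias and Lewis-Pye: a derivation on the d.c.e.\ reals. In \emph{Computability and Complexity}, Lecture Notes in Computer Science 10010, Springer, 2017.

\bibitem{MN}
J.~S.~Miller and A.~Nies. Randomness and computability: open questions. \emph{Bull. Symbolic Logic} 12 (2006), 390--410.

\end{thebibliography}
\end{document}
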